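\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}

\title[A short proof of a lower bound]{\textbf{A short proof of a lower bound for Schr\"odinger evolutions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35B60}

\begin{document}

\begin{abstract}
Agirre and Vega showed that if a solution of a Schr\"odinger equation with a bounded, complex, time dependent potential has mass in a ball at time zero, then the solution and its gradient obey a Gaussian lower bound on a thin space-time shell outside the ball. We give a short proof, based on one explicit Carleman weight and the local balance of mass. It needs neither the Appell transformation nor a large parameter. In dimension one the original statement requires a condition on very small radii, which we determine up to a constant.
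\end{abstract}
\maketitle

\section{Introduction}

\noindent We consider solutions in $\R^n\times[0,1]$ of the initial value problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\partial_s u=i(\Delta u+V(y,s)u),\\
u(y,0)=u_0(y),
\end{array}\right.
\end{equation}
with $V$ bounded and complex valued. When $V=0$, the modulus of $u(\cdot,s)$ is a rescaling of the modulus of the Fourier transform of $e^{i|y|^2/4s}u_0$. Uncertainty principles therefore limit the decay of $u$ at two different times. Escauriaza, Kenig, Ponce and Vega extended such principles to nonzero potentials; see the survey \cite{BAMS}. One of their tools is a Gaussian lower bound for $u$ and $\nabla u$ on distant annuli, valid when $u$ has mass in a space-time cylinder \cite[Theorem 3.1]{unique}.

\noindent Agirre and Vega \cite{AV} obtained a bound of this type from the mass at the single time $s=0$. Following \cite{PW}, they apply an Appell transformation with a large parameter, and then the Carleman estimate of \cite{unique}, whose weight has a moving center and a second large parameter. The center has to be cut out of the support of the solution. This produces an error term, which is absorbed by adjusting the parameters, and all the terms must then be carried back to the original variables. The other proofs we know of, given by Barcel\'o, Cassano and Fanelli for magnetic and hyperbolic equations \cite{BCF1,BCF2}, follow the same scheme.

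\noindent Here we work in the original variables and use two facts. First, a solution of the inhomogeneous equation that is supported in a ball is controlled by its source term alone. To see this we use a weight that vanishes at both ends of the time interval and has its center outside the ball, so that no error term appears. Second, the initial mass needs some time to leave a ball. The theorem follows by applying the first fact to $u$ times a cut-off whose derivatives live on the region of observation.

\noindent Both ingredients have precedents. Carleman weights that degenerate at the ends of the time interval go back to Fursikov and Imanuvilov \cite{FI}. They were used for the Schr\"odinger equation by Baudouin and Puel \cite{BP} and, with dependence on only one space direction, by Mercado, Osses and Rosier \cite{MOR}. Observability inequalities related to our Lemma \ref{carleman} are well known in control theory; see \cite{LTZ} and the recent \cite{ZL}. The commutator of a time dependent quadratic weight is computed in \cite[(2.12)]{sharp}, and the balance of mass is used for the same purpose in \cite{AV}. Our contribution is to observe that a quadratic weight with fixed numerical constants gives the theorem directly. No result from these papers is used in the proof.

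\noindent Section 2 contains the statements, together with an example showing that the theorem of \cite{AV} needs a correction when $n=1$ and the radius is very small. The two facts above are proved in sections 3 and 4, and they are combined in section 5.

\section{The main results}

\noindent We write $B_R$ for the ball of radius $R$ centered at the origin, and $C_n$ for constants that depend only on $n$ and may change from line to line. Equations hold in the sense of distributions. References to \cite{AV} are to its arXiv version of August 2018.

\begin{theorem}\label{main}
Suppose that $u\in\mathcal C([0,1];H^1_{loc}(\R^n))$ solves \eqref{eq} with $\|V\|_{L^\infty}\le L$, and that for some $R_0>0$ and $4R_0+1\le M\le\infty$,
$$
c_0^2=\int_{B_{R_0}}|u_0|^2\,dy>0,\qquad
A^2=\sup_{0\le s\le1}\int_{B_M}\big(|u|^2+|\nabla u|^2\big)\,dy<\infty .
$$
Let $\rho\ge R_0$ and
$$
0<t<t^*=\min\Big(\frac{256A}{c_0L},\ 2^{-14}\Big(\frac{c_0}{A}\Big)^4,\ R_0^2,\ \frac1{L^2}\Big).
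$$
If $n=1$, assume also that
\begin{equation}\label{cond}
\log(1/\rho)\le \rho^2/t .
\end{equation}
Then, with a constant $c_n$ depending only on $n$,
\begin{equation}\label{lower}
\frac{e^{c_n\rho^2/t}}{t}\int_{t/4}^{3t}\int_{||y|-\rho-\rho\frac st|<4\rho\sqrt t}\big(|u|^2+s|\nabla u|^2\big)\,dy\,ds\ \ge\ c_0^2 .
\end{equation}
\end{theorem}

\noindent\textbf{Remark 1}: This is Theorem 2.1 of \cite{AV}, with the same $t^*$ and the same region. There are two differences: the restriction $\rho\le M$ has been dropped, and \eqref{cond} has been added for $n=1$. Since $t<\rho^2$, condition \eqref{cond} is automatic for $\rho\ge1/e$. It also holds for any fixed $\rho$ once $t$ is small. The applications in \cite{AV} to periodic solutions and to uniqueness are therefore unaffected.

\medskip
\noindent\textbf{Remark 2}: \textbf{(Without \eqref{cond} the statement is false)} Take $n=1$, $u\equiv1$, $V\equiv0$, $L=1$, $M=2$ and $\rho=R_0\le1/4$. Then $c_0^2=2\rho$, $A^2=4$ and $t^*=2^{-16}\rho^2$. The region in \eqref{lower} has area $\frac{11}{4}t\cdot16\rho\sqrt t$, so \eqref{lower} reads $22\sqrt t\,e^{c_1\rho^2/t}\ge1$. As $22\sqrt t<\rho$, this forces
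$$\log(1/\rho)\le c_1\rho^2/t,$$
which fails for $t=2^{-17}\rho^2$ and $\rho$ small, whatever $c_1$ is. So \eqref{cond} is necessary up to a constant factor, and the proof below tolerates any such factor. The argument in \cite{AV} actually produces a shell whose thickness is of order $\sqrt t$, and this does not fit in the region of \eqref{lower} when $\rho$ is small.

\medskip
\noindent We shall deduce Theorem \ref{main} from the following estimate, which allows shells of any small thickness and has no exceptional case.

\begin{theorem}\label{thin}
Let $u$, $\rho$ and $t$ be as in Theorem \ref{main}, without assuming \eqref{cond}. For $0<\kappa\le1$ put
$$\Gamma_\kappa=\Big\{(y,s):\ t<s<3t,\ \ 0<|y|-\rho-\rho\frac st<\kappa\sqrt t\,\Big\}.$$
Then
\begin{equation}\label{lowerthin}
\frac{e^{C_n\rho^2/t}}{t}\iint_{\Gamma_\kappa}\big(|u|^2+s|\nabla u|^2\big)\,dy\,ds\ \ge\ \kappa^4c_0^2 .
\end{equation}
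\end{theorem}

\noindent\textbf{Remark 3}: In the case excluded by \eqref{cond}, the choice $\kappa=\rho$ gives \eqref{lower} with $\rho^4c_0^2$ on the right. Thus \eqref{lower} itself holds there too if $c_1$ is allowed to depend on $R_0$. The choice $\kappa=1$ gives, in every dimension, the version of \eqref{lower} with $4(\rho+1)\sqrt t$ in place of $4\rho\sqrt t$, which is the form used in \cite{BCF1,BCF2}.

\section{Carleman's estimate}

\noindent In this section $P=i\partial_s+\Delta$, $Q=\R^n\times(t,3t)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and the inner product of $L^2(Q)$.

\begin{lemma}\label{carleman}
Let $0<t\le R^2$ and $|V|\le1/t$. If $w\in L^2(Q)$ vanishes for $|y|>R$ and $F=(P+V)w\in L^2(Q)$, then
$$\int_{3t/2}^{5t/2}\int_{\R^n}|w|^2\,dy\,ds\le t^2e^{70R^2/t}\,\|F\|^2 .$$
\end{lemma}

\begin{proof}
Put $z=y_1+6R$ and $\sigma=(s-2t)/t\in(-1,1)$, and define
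$$\phi=\frac{z^2-50R^2}{r},\qquad r=t(1-\sigma^2).$$
Subscripts will denote derivatives, with $\partial_z=\partial_{y_1}$. We claim that
\begin{equation}\label{C}
\|e^\phi g\|\le\frac t2\,\|e^\phi Pg\|\qquad\text{for } g\in\mathcal C_0^\infty\big(B_{2R}\times(t,3t)\big).
\end{equation}
Let $f=e^\phi g$. Then $e^\phi Pg=\mathcal Sf+\mathcal Af$, where
$$\mathcal S=i\partial_s+\Delta+\phi_z^2,\qquad \mathcal A=-i\phi_s-2\phi_z\partial_z-\phi_{zz}.$$
As $\mathcal S$ is symmetric and $\mathcal A$ is antisymmetric, $\|e^\phi Pg\|^2\ge\langle[\mathcal S,\mathcal A]f,f\rangle$. Since $\phi_{zzz}=0$,
$$[\mathcal S,\mathcal A]=-4\phi_{zz}\partial_z^2-4i\phi_{zs}\partial_z-2i\phi_{zzs}+\phi_{ss}+4\phi_{zz}\phi_z^2 .$$
We integrate by parts, take real parts and complete the square in $f_z$:
\begin{align*}
\|e^\phi Pg\|^2&\ge\iint_Q\Big(4\phi_{zz}|f_z|^2+4\phi_{zs}\im(\bar f f_z)+\big(\phi_{ss}+4\phi_{zz}\phi_z^2\big)|f|^2\Big)\\
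&\ge\iint_Q\Big(\phi_{ss}+4\phi_{zz}\phi_z^2-\frac{\phi_{zs}^2}{\phi_{zz}}\Big)|f|^2 .
\end{align*}
The derivatives of the weight are
$$\phi_z=\frac{2z}{r},\qquad\phi_{zz}=\frac2r,\qquad\phi_{zs}=\frac{4\sigma z}{r^2},\qquad\phi_{ss}=\frac{(2+6\sigma^2)(z^2-50R^2)}{r^3}.$$
On the support of $f$ we have $z>4R$, and also $r\le t\le R^2$. Hence the last coefficient of $|f|^2$ is
$$\frac{(34-2\sigma^2)z^2-(2+6\sigma^2)\,50R^2}{r^3}\ge\frac{32z^2-400R^2}{r^3}\ge\frac{112R^2}{t^3}\ge\frac4{t^2},$$
and \eqref{C} is proved.

\noindent On the support of $w$ we have $5R\le z\le7R$, that is,
\begin{equation}\label{size}
-25R^2/r\le\phi\le-R^2/r .
\end{equation}
This lets us take $g=w$ in \eqref{C}. Indeed, choose $\theta\in\mathcal C_0^\infty(t,3t)$ with $0\le\theta\le1$, $\theta=1$ on $[t+\varepsilon,3t-\varepsilon]$ and $|\theta'|\le2/\varepsilon$. Both $\theta w$ and $P(\theta w)=\theta Pw+i\theta'w$ are compactly supported $L^2$ functions, so \eqref{C} holds for $\theta w$ by mollification in $(y,s)$. Where $\theta'w\ne0$ we have $r\le2\varepsilon$, and so $e^\phi|\theta'|\le2\varepsilon^{-1}e^{-R^2/(2\varepsilon)}$, which tends to zero with $\varepsilon$. In the limit,
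$$\|e^\phi w\|\le\frac t2\,\|e^\phi(F-Vw)\|\le\frac t2\,\|F\|+\frac12\,\|e^\phi w\| .$$
All the norms are finite by \eqref{size}, so $\|e^\phi w\|\le t\|F\|$. Finally, for $3t/2\le s\le5t/2$ we have $r\ge3t/4$, and \eqref{size} gives $e^{2\phi}\ge e^{-70R^2/t}$ on the support of $w$.
\end{proof}

\section{An a priori estimate}

\noindent From now on $u$ and $t$ are as in Theorem \ref{thin}. Since $c_0\le A$, we have $t<2^{-14}$, and in particular $[0,3t]\subset[0,1]$. Fix $h\in\mathcal C^\infty(\R)$ with $0\le h\le1$, $|h'|\le2$, $h=1$ on $(-\infty,0]$ and $h=0$ on $[1,\infty)$.

\begin{lemma}\label{mass}
For $0\le s\le3t$ we have $\displaystyle\int_{B_{2R_0}}|u(y,s)|^2\,dy\ge c_0^2/2$.
\end{lemma}

\begin{proof}
Let $\psi(y)=h(|y|/R_0-1)$ and $m(s)=\int\psi^2|u|^2\,dy$. Because $\psi u\in\mathcal C([0,1];H^1)$ and $\partial_s(\psi u)\in L^\infty([0,1];H^{-1})$, the function $m$ is absolutely continuous, and \eqref{eq} gives
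$$m'=4\int\psi\,\nabla\psi\cdot\im(\bar u\nabla u)\,dy-2\int\psi^2\,\im V\,|u|^2\,dy .$$
Both $1/R_0$ and $L$ are at most $1/\sqrt t$, so $|m'|\le(4/R_0+2L)A^2\le6A^2/\sqrt t$. As $m(0)\ge c_0^2$ and $\sqrt t\,A^2\le2^{-7}c_0^2$, we conclude that $m(s)\ge c_0^2-18\sqrt t\,A^2\ge c_0^2/2$ for $s\le3t$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{thin}}

\begin{proof}[Proof of Theorem \ref{thin}]
Put $\delta=\kappa\sqrt t$, so that $\delta\le\sqrt t\le\rho$. For $t<s<3t$ define
$$w=\chi u,\qquad\chi(y,s)=h\Big(\frac{|y|-\rho-\rho s/t}{\delta}\Big).$$
Then $w=u$ for $|y|\le2\rho$ and $w=0$ for $|y|\ge5\rho$. The source term
$$F=(i\partial_s+\Delta+V)w=(i\partial_s\chi+\Delta\chi)u+2\nabla\chi\cdot\nabla u$$
vanishes outside $\Gamma_\kappa$. On $\Gamma_\kappa$ we have $|y|\ge\delta$, so $|\partial_s\chi|\le2\rho/(t\delta)$, $|\nabla\chi|\le2/\delta$ and $|\Delta\chi|\le C_n/\delta^2$. Therefore
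$$t^2|F|^2\le\frac{C_n}{\kappa^4}\,\frac{\rho^2}{t}\,\big(|u|^2+s|\nabla u|^2\big).$$
Since $L\le1/\sqrt t\le1/t$, Lemma \ref{carleman} applies with $R=5\rho$. Together with Lemma \ref{mass} it gives
$$\frac{t\,c_0^2}{2}\le\int_{3t/2}^{5t/2}\int_{\R^n}|w|^2\,dy\,ds\le\frac{C_n}{\kappa^4}\,\frac{\rho^2}{t}\,e^{1750\rho^2/t}\iint_{\Gamma_\kappa}\big(|u|^2+s|\nabla u|^2\big)\,dy\,ds .$$
The factor $2C_n\rho^2/t$ is at most $e^{2C_n\rho^2/t}$, and \eqref{lowerthin} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\kappa=\min(1,\rho)$, so that $\Gamma_\kappa$ lies in the region of \eqref{lower}. If $\rho\ge1$, then \eqref{lowerthin} already gives \eqref{lower}. If $\rho<1$, it suffices to show that $\log(1/\rho)\le C_n\rho^2/t$, for then $\kappa^{-4}$ can be absorbed in the exponential.

\noindent For $n=1$ this is \eqref{cond}. For $n\ge2$ let $p=4n/(2n-3)$. H\"older's inequality, the Sobolev embedding $H^1(B_1)\subset L^p(B_1)$ and $M\ge1$ give
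$$c_0^2\le|B_\rho|^{1-2/p}\,\|u_0\|_{L^p(B_1)}^2\le C_n\rho^{3/2}A^2 .$$
Hence $t\le(c_0/A)^4\le C_n\rho^3$, and so $\log(1/\rho)\le1/\rho\le C_n\rho^2/t$.
\end{proof}

\end{document}
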